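\documentclass{article}
\usepackage{times,geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ty}[1]{\mathsf{#1}}

\begin{document}
\title{Timelike orbits around a charged dilaton black hole\\ with arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the timelike orbits outside a static charged dilaton black hole for every dilaton coupling $\alpha$ and for test particles of any electric charge. Three sharp thresholds appear. Bound orbits with energy above the rest mass, and bound orbits with negative energy, can occur if and only if $\alpha^2>1$; we find explicitly the black holes that admit them. For $\alpha^2\le 2$, every non-extremal black hole has exactly one bound geodesic for each eccentricity and each positive periapsis advance. For $\alpha^2\le 3$, the periapsis of every bound geodesic advances. Each of the last two statements fails near extremality for every larger coupling. For $\alpha^2>3$, the best lower bound for the angle between successive periapses is $\pi(\alpha^2+1)/(\alpha^2-1)$. All the proofs are analytic.
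\end{abstract}

\section{Introduction}

Gibbons and Maeda (1988) and Garfinkle, Horowitz and Strominger (1991) found the static charged black holes of the theory with Lagrangian $\mathcal R-2(\nabla\phi)^2-\mathrm e^{-2\alpha\phi}F_{\mu\nu}F^{\mu\nu}$. The coupling $\alpha\ge0$ equals $0$ in Einstein--Maxwell theory, $1$ in string theory and $\sqrt3$ in Kaluza--Klein theory. With $n=2/(1+\alpha^2)$, the electric solution has potential $A_t=-Q/r$ and line element
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+R^2(d\theta^2+\sin^2\theta\,d\varphi^2),
\end{equation}
\[
f=\Big(1-\frac{r_+}{r}\Big)\Big(1-\frac{r_-}{r}\Big)^{n-1},\qquad
R^2=r^2\Big(1-\frac{r_-}{r}\Big)^{2-n}.
\]
Here $0<r_-\le r_+$, $2M=r_++(n-1)r_-$ and $Q^2=nr_+r_-/2$. The solution with $r_-=r_+$ is called \emph{extremal}. The case $\alpha=1$ is the GMGHS black hole.

The timelike geodesics for $\alpha=1$ were classified by Blaga (2014) by means of the effective potential. They were expressed through elliptic functions by Olivares and Villanueva (2013) and by Soroushfar et al.\ (2016), and the stability of the circular ones was studied by Blaga et al.\ (2023). Charged particles were treated by Villanueva and Olivares (2015) and Lungu et al.\ (2024) for $\alpha=1$, and by Grunau and Kagramanova (2011) and Pugliese et al.\ (2011) for $\alpha=0$. At these couplings the radial equation is polynomial. For general $\alpha$ it contains irrational powers. The closest work on that case is by Maki and Shiraishi (1994), who studied circular orbits and scattering for selected particle charges, mainly in the extremal background.

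Our aim is a classification valid for all $\alpha$, all $r_\pm$ and all electric charges of the particle, which is assumed to carry no dilaton charge. It contains the known lists for $\alpha=0,1$ and shows that additional configurations occur exactly when $\alpha>1$. We then refine it by determining which closed geodesics exist, in the sense of the periodic table of Levin and Perez-Giz (2008), and in which direction bound geodesics precess.

Section 2 gives the equations of motion and section 3 the properties of the effective potential. The orbits are classified in section 4 and the bound geodesics in section 5. Section 6 summarizes the results.

\section{Equations of motion}

A particle with charge-to-mass ratio $q$ has Lagrangian $\frac12g_{\mu\nu}\dot x^\mu\dot x^\nu+qA_t\dot t$, where the dot denotes the derivative with respect to proper time. Geodesics correspond to $q=0$. By spherical symmetry we may take $\theta=\pi/2$. The energy $E=f\dot t+qQ/r$ and the angular momentum $L=R^2\dot\varphi$ are conserved, and the normalization of the velocity gives
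\begin{equation}\label{rdot}
\dot r^2=\Big(E-\frac{qQ}{r}\Big)^2-f\Big(1+\frac{L^2}{R^2}\Big).
\end{equation}
We introduce
\[
u=\frac{r}{r-r_-},\quad y=u-1,\quad \kappa=\frac{r_+}{r_-}-1,\quad g=1-\kappa y,\quad
\ell=\frac{|L|}{r_-},\quad \lambda=2-n=\frac{2\alpha^2}{1+\alpha^2}.
\]
Then $f=gu^{-n}$ and $R=r_-u^{n/2}/y$. The exterior is $1<u<u_+=1+1/\kappa$, with $u_+=\infty$ in the extremal case $\kappa=0$. Spatial infinity is at $u=1$, and both $f$ and $R$ decrease strictly with $u$. Equation (\ref{rdot}) becomes
\begin{equation}\label{P}
u^2\dot r^2=P(u)=h^2-U,\qquad h=Eu-\frac{qQ}{r_-}\,y,\qquad
U=g\big(u^\lambda+\ell^2y^2u^{2\lambda-2}\big).
\end{equation}
We call $V=\sqrt U$ the effective potential. Since $\dot t>0$ means $h>0$, the motion takes place where $h\ge V$. The graph of $h$ is a straight line with $h(1)=E$, and every affine function arises from some choice of $E$ and $q$.

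\subsection{Radial orbits}

For $\ell=0$, the potential $V=g^{1/2}u^{\lambda/2}$ is a product of two positive concave functions, one nonincreasing and the other nondecreasing. It is therefore concave, and a radial orbit cannot oscillate between two turning points. From now on $\ell>0$.

\section{Effective potential for timelike orbits}

\subsection{Turning points for arbitrary $\alpha$}

The function $P$ vanishes identically only for $\alpha=1$, $\kappa=0$, $\ell=1/2$ and $h=\pm(u+1)/2$. With the plus sign there is a circular orbit at every radius. We leave this case aside.

\begin{lemma}\label{count}
$P$ has at most four zeros in $(0,\infty)$, counted with multiplicity. If it has four, then $\alpha>1$, $\kappa>0$, $q\ne0$ and $P>0$ near $u=0$.
\end{lemma}

\begin{proof}
For $\lambda=1$, $P$ is a polynomial of degree at most three. For $\lambda=0$, $u^2P$ is a polynomial of degree at most four which is negative at $0$. If its degree is four, the leading coefficient is positive and one root is negative.

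Let $\lambda$ be non-integer, and continue $P$ to $\mathbb C\setminus(-\infty,0]$. On the upper edge of the cut, $U=c_1\omega+c_2\omega^2$ with $c_1,c_2>0$ and $\omega=\mathrm e^{i\pi\lambda}\notin\mathbb R$. Since $\omega^2=2\omega\cos\pi\lambda-1$,
\[
P=h^2+c_2-(c_1+2c_2\cos\pi\lambda)\,\omega .
\]
Thus $P$ is positive wherever it is real on the cut, and its principal argument is continuous there.

The leading terms $Au^p$ of $P$ are listed below. In each line $\nu$ is the integer with $|p-\nu|<1$ which is even if $A>0$ and odd if $A<0$.
\begin{center}
\begin{tabular}{lllccc}
range & end & condition & sign of $A$ & $p$ & $\nu$\\ \hline
$0<\lambda<1$ & $0$ & & $-$ & $2\lambda-2$ & $-1$\\
 & $\infty$ & $\kappa>0$ or $h'\neq0$ & $+$ & $2$ or $2\lambda+1$ & $2$\\
 & $\infty$ & $\kappa=0$ and $h'=0$ & $-$ & $2\lambda$ & $1$\\ \hline
$1<\lambda<2$ & $0$ & $q\ne0$ & $+$ & $0$ & $0$\\
 & $0$ & $q=0$ & $-$ & $2\lambda-2$ & $1$\\
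 & $\infty$ & $\kappa>0$ & $+$ & $2\lambda+1$ & $4$\\
 & $\infty$ & $\kappa=0$ & $-$ & $2\lambda$ & $3$
\end{tabular}
\end{center}
At each end of the upper edge the principal argument of $P$ tends to $\pi(p-\nu)$. Follow a large upper semicircle, the upper edge, and a small upper semicircle. In the limit, $\arg P$ changes by
\[
\pi p_\infty+\big[\pi(p_0-\nu_0)-\pi(p_\infty-\nu_\infty)\big]-\pi p_0=\pi(\nu_\infty-\nu_0).
\]
The lower half of the contour contributes the same amount. By the argument principle, $P$ has exactly $\nu_\infty-\nu_0$ zeros in the cut plane, and the claim follows from the table.
\end{proof}

\subsection{Inflection points for $\alpha>1$}

Let $\alpha>1$ and $m=2\lambda-2\in(0,2)$. Define
\begin{align}
\Delta(\kappa)&=3(m-\kappa)(\kappa^2+2\lambda\kappa+\lambda n)-\lambda m(n+3\kappa)\notag\\
&=-3\kappa^3-6\kappa^2+3\lambda(3\lambda-4)\kappa+4\lambda(\lambda-1)(2-\lambda).\label{cubic}
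\end{align}
By Descartes' rule, $\Delta$ has exactly one positive root $\kappa_*$. Since $\Delta(m/2)=3m^3/8+\lambda mn/2>0$ and $\Delta(m)<0$, we have $m/2<\kappa_*<m$.

\begin{lemma}\label{inflect}
If $\kappa\ge\kappa_*$, then for no $\ell$ does $V''$ pass from negative to positive values as $u$ increases in the exterior. If $\kappa<\kappa_*$, there are $\ell$ and $u_0\in(1,u_+)$ such that $V''<0$ on $[1,u_0)$ and $V''>0$ just beyond $u_0$.
\end{lemma}

\begin{proof}
The function $I=V^3V''=\frac12UU''-\frac14U'^2$ satisfies
\[
I'=\tfrac12UU''',\qquad I(1)=\ell^2-\ell_0^2,\qquad \ell_0^2=\tfrac14(\kappa^2+2\lambda\kappa+\lambda n).
\]
Differentiating (\ref{P}) gives
\begin{align}
u^{3-m}U'''={}&\ell^2\big[6(m-\kappa)+6(m+1)(m-3\kappa)y+(m+1)(m+2)(m-9\kappa)y^2\notag\\
&\quad-\kappa(m+1)(m+2)(m+3)y^3\big]
-\tfrac12\lambda m\,u^{n}\big[n+3\kappa+\kappa(\lambda+1)y\big].\label{third}
\end{align}
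In particular, $U'''(1)=\Delta(\kappa)/2$ when $\ell=\ell_0$. If $\kappa<\kappa_*$, this number is positive, and any $\ell$ slightly below $\ell_0$ has the required property.

Let $\kappa\ge\kappa_*$. Then $\kappa>m/2$, so (\ref{third}) decreases strictly with $y\geq0$. If $U'''(1)\le0$, then $I$ is decreasing. If $U'''(1)>0$, then $\kappa<m$, and $\Delta(\kappa)\le0$ forces $\ell>\ell_0$. In that case $I$ starts positive and increases, and once it begins to decrease it continues to do so. In neither case can $I$ pass from negative to positive values.
\end{proof}

\section{Types of timelike orbits}

Each component of the set $\{u\in(1,u_+):h>V\}$ is of one of four types.

\textbf{Case 1} ($\ty C$): it is the whole exterior. An incoming particle is captured.

\textbf{Case 2} ($\ty T$): it reaches $u_+$ but not $1$. The motion is trapped near the horizon.

\textbf{Case 3} ($\ty S$): it reaches $1$ but not $u_+$. The particle is scattered. This requires $E\ge1$.

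\textbf{Case 4} ($\ty B$): it is an interval $(u_1,u_2)$ with $1<u_1<u_2<u_+$. The motion is bound.

An endpoint which is a multiple zero of $P$ carries a circular orbit, and the particle approaches it asymptotically instead of turning. We call the list of components, read from the horizon outwards, the \emph{configuration} of $(E,L,q)$.

\begin{theorem}\label{main}
A configuration contains at most one component of type $\ty B$. For a given black hole:
\begin{enumerate}
\item[(a)] bound motion with $E\ge1$ exists if and only if $\alpha>1$ and $\kappa<\kappa_*$;
\item[(b)] bound motion with $E\le0$ exists if and only if $\kappa<2\lambda-2$, that is, $r_+/r_-<(3\alpha^2-1)/(\alpha^2+1)$.
\end{enumerate}
When these conditions hold, one can take $E>1$ and $E<0$, respectively.
\end{theorem}

\begin{proof}
Two components of type $\ty B$ would use four zeros of $P$, since a common endpoint counts twice. By Lemma \ref{count} there are no others. The first zero is then simple and $P<0$ near $0$, contrary to the same lemma.

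(a) Suppose that $(u_1,u_2)$ is of type $\ty B$ and $E\ge1$, so that $P(1)\ge0$. If $\alpha<1$, then $P<0$ near $0$ and $P$ has a third zero in $(0,1]$. All three zeros are simple, which makes $P$ negative on $(u_1,u_2)$, a contradiction. If $\alpha=1$, the third divided difference of $P$ at $1,u_1,w,u_2$, with $u_1<w<u_2$, is negative. But it equals the cubic coefficient $\kappa\ell^2\geq0$. Hence $\alpha>1$. By the mean value theorem, $(V-h)'$ is nonnegative, negative and positive at three successive points. So $V''$ passes from negative to positive values, and $\kappa<\kappa_*$ by Lemma \ref{inflect}.

Conversely, take $\ell$ and $u_0$ from Lemma \ref{inflect}. The tangent to $V$ at $u_0$ lies strictly above $V(1)=1$ at $u=1$, and strictly below $V$ just beyond $u_0$. Increase its slope slightly, keeping the value at $u_0$ fixed. The resulting line has $E>1$ and cuts off a component $(u_0,u_2)$ of type $\ty B$.

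(b) If $E\le0$, then $h/y=E/y+\text{const}$ is nondecreasing. On the other hand,
\[
(V/y)^2=gu^\lambda y^{-2}+\ell^2gu^{2\lambda-2}
\]
is strictly decreasing if $\kappa\ge2\lambda-2$. Then $h=V$ at no more than one point. If $\kappa<2\lambda-2$, the function $gu^{2\lambda-2}$ increases near $u=1$. For large $\ell$, the ratio $V/y$ therefore descends from $+\infty$ and later rises. A suitable line $h=cy$, which has $E=0$, gives a component of type $\ty B$. This persists for small $E<0$.
\end{proof}

Maki and Shiraishi (1994) found circular orbits of negative energy in the extremal background, for a particle with a particular dilaton charge. Part (b) shows that neither extremality nor a dilaton charge is needed for bound motion of negative energy.

\subsection{Orbits around a non-extremal black hole}

\begin{corollary}\label{nonext}
Every non-extremal black hole admits the configurations $\ty C$, $\ty T$, $\ty S$, $\ty{TS}$ and $\ty{TB}$. It admits $\ty{TBS}$ if and only if $\alpha>1$ and $\kappa<\kappa_*$. There are no other nonempty configurations.
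\end{corollary}

\begin{proof}
The function $U/g=u^\lambda(1+\ell^2y^2u^{-n})$ increases strictly, and hence so does $V/g$. If $(u_1,u_2)$ is of type $\ty B$, then $h/g=h(u_+)/g+\text{const}$ is larger at $u_2$ than at $u_1$. Thus $h(u_+)>0=V(u_+)$, so $\ty B$ is always accompanied by $\ty T$. Theorem \ref{main} now gives the last two assertions.

Since $V'$ is bounded above, a steeply increasing line gives $\ty C$ if $E>1$ and $\ty T$ if $E<1$. A steeply decreasing line with $E>1$ gives $\ty S$. For large $\ell$, the function $V/u$ starts at $1$, falls below $1$, rises above $1$ and tends to $0$. A neutral particle with $E$ slightly below $1$ then gives $\ty{TB}$. With $E$ slightly above $1$ it gives $\ty{TS}$, because Lemma \ref{count} excludes four zeros for $q=0$.
\end{proof}

For the Kaluza--Klein black hole, $\kappa_*$ is the positive root of $4\kappa^3+8\kappa^2-3\kappa-2$, which lies between $0.60$ and $0.61$. So $\ty{TBS}$ occurs well away from extremality.

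\subsection{Orbits around an extremal black hole}

\begin{corollary}
For $\kappa=0$ the nonempty configurations are exactly
\[
\ty C,\ \ty T,\ \ty S,\ \ty{TS},\ \ty{TB}\quad(\alpha<1);\qquad
\ty C,\ \ty T,\ \ty S,\ \ty{TS},\ \ty B\quad(\alpha=1);\qquad
\ty S,\ \ty B,\ \ty{BS}\quad(\alpha>1).
\]
\end{corollary}

\begin{proof}
Now $V$ is increasing and grows like $u^\lambda$. For $\alpha<1$, a line meeting $V$ twice has positive slope and eventually exceeds $V$. So $\ty B$ again implies $\ty T$, and the proof of Corollary \ref{nonext} applies. For $\alpha=1$, $P$ has degree at most two, so $\ty B$ can only occur alone. Here $V^3V''=\ell^2-1/4$, and a chord gives $\ty B$ for $\ell>1/2$ and $\ty{TS}$ for $\ell<1/2$. Steep lines give $\ty C$, $\ty T$ and $\ty S$. For $\alpha>1$, $V$ eventually exceeds every line, which excludes $\ty C$ and $\ty T$. A steeply decreasing line gives $\ty S$, a neutral particle with $E$ slightly below $1$ gives $\ty B$, and Theorem \ref{main}(a) gives $\ty{BS}$.
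\end{proof}

\section{Types of bound geodesics}

Let $q=0$, $a=E^2/\ell^2$ and $b=1/\ell^2$. The shape of a geodesic is given by
\begin{equation}\label{F}
\Big(\frac{du}{d\varphi}\Big)^2=F(u)=au^{2n}-g(bu^n+y^2)=b\,u^{2n-2}P(u).
\end{equation}
We have $F(0)<0$, and $F$ has at most three positive zeros by Lemma \ref{count}. Subscripts $1,2$ will denote values at $u_1,u_2$. For $1<u_1<u_2<u_+$, the conditions $F(u_1)=F(u_2)=0$ give $a=bf_1+Y_1$ and $b=v(u_2)$, where
\begin{equation}\label{v}
Y=gy^2u^{-2n},\qquad v=\frac{Y-Y_1}{f_1-f},\qquad F=u^{2n}(f_1-f)(b-v).
\end{equation}
We write $F_c$ for the last expression with $b$ replaced by $c$.

We call $(u_1,u_2)$ a \emph{bound pair} if $b>0$, both zeros are simple and $F>0$ between them. Bound pairs form an open set. By a \emph{bound geodesic} we mean the orbit of such a pair, up to isometry. Its eccentricity is $e=(R_1-R_2)/(R_1+R_2)$, and the angle between successive periapses is
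\begin{equation}\label{Phi}
\Phi=2\int_{u_1}^{u_2}\frac{du}{\sqrt F}
=2\int_0^1\frac{d\zeta}{\sqrt{-\zeta(1-\zeta)F[u_1,u,u_2]}},\qquad u=u_1+\zeta(u_2-u_1).
\end{equation}
Square brackets denote divided differences. The orbit is closed exactly when $\Phi/2\pi$ is rational.

\begin{lemma}\label{pairs}
(i) For a bound pair, $Y'(u_2)>0$, $\partial b/\partial u_1>0$ and $\partial b/\partial u_2>0$. Moreover, $(u_1,w)$ is a bound pair for every $w\in(u_1,u_2)$.

(ii) All pairs close to $(1,1)$ are bound, and $\Phi\to2\pi$ there.

(iii) Let $\kappa>0$. If bound pairs converge to a pair with $1<u_1<u_2\le u_+$ which is not bound, then $\Phi\to\infty$.
\end{lemma}

\begin{proof}
(i) Put $H=u^{-2n}F=a-bf-Y$. From $H'(u_2)<0$ and $f'<0$ we get $Y'(u_2)>0$. Differentiating $H(u_1)=H(u_2)=0$ gives $\partial b/\partial u_i=|H'(u_i)|/(f_1-f_2)$. The function
\begin{equation}\label{Y}
yY'/Y=2-\kappa y/g-2ny/u
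\end{equation}
is strictly decreasing, so $Y'>0$ on $(1,u_2]$. Hence $c=v(w)$ lies in $(0,b)$. The function $F_c$ is of the form (\ref{F}), and is negative at $0$ and at $u_2$. Its zeros in between are even in number and at most three, so they are the simple zeros $u_1$ and $w$.

(ii) As $u_1,u_2\to1$, both $a$ and $b$ tend to $0$ through positive values, and $F''\to-2$ uniformly on $[u_1,u_2]$.

(iii) In the limit, (\ref{Y}) is nonnegative at $u_2$. Hence $u_2<u_+$ and $b>0$. Also $F\ge0$ on $[u_1,u_2]$, so $F$ must have a multiple zero there. Fatou's lemma gives the claim.
\end{proof}

\subsection{Direction of the precession}

\begin{theorem}\label{lower}
Every bound geodesic satisfies
\[
\Phi>2\pi\quad\text{if }\alpha^2\le3,\qquad\qquad
\Phi>\pi\,\frac{\alpha^2+1}{\alpha^2-1}=\frac{\pi}{1-n}\quad\text{if }\alpha^2>3.
\]
\end{theorem}

\begin{proof}
Let $n\ge1/2$. On the orbit $au^n\ge bg$, so
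\begin{align*}
F''+2&=2n(2n-1)au^{2n-2}-n(n-1)bgu^{n-2}+2n\kappa bu^{n-1}+6\kappa y\\
&\ge n(3n-1)bgu^{n-2}>0 .
\end{align*}
Thus $-F[u_1,u,u_2]<1$, and (\ref{Phi}) gives $\Phi>2\pi$.

Let $n<1/2$, and put $z=u^{2-2n}$, $k=n/(1-n)\in(0,1)$ and $X=z-z^{(1-k)/2}$. Then $(dz/d\varphi)^2=4(1-n)^2(az-z^2+J)$, where
\[
J=2z^{(3-k)/2}-z^{1-k}-(1+\kappa)bz^{1-k/2}+\kappa bz^{3/2}+\kappa X^3z^{-(1-k)/2}.
\]
Each term is convex for $z>1$, and the first is strictly convex. For the last term, note that $X$ is positive and convex, while $(X,z)\mapsto X^3z^{-p}$ is convex and increasing in $X$ for $0\le p\le2$. Formula (\ref{Phi}), written in the variable $z$, gives $\Phi>\pi/(1-n)$.
\end{proof}

\subsection{Closed geodesics for $\alpha^2\le2$}

\begin{lemma}\label{mono}
Let $\alpha^2\le2$. Within the set of bound pairs, $\Phi$ increases strictly under each of the following motions:

(M1) $u_2$ increases and $u_1$ is fixed;

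(M2) $u_1$ and $u_2$ are multiplied by a common increasing factor $\mu$.
\end{lemma}

\begin{proof}
\textbf{Case 1}: $1\le n\le2$. We show that $\Phi$ increases with each $u_i$. Put $K_i=f_iu^{2n}-gu^n$. At fixed $\zeta$,
\[
\frac{\partial}{\partial u_2}F[u_1,u,u_2]=F[u_1,u,u_2,u_2]+\zeta F[u_1,u,u,u_2]
+\frac{\partial b}{\partial u_2}K_1[u_1,u,u_2].
\]
The derivative in $u_1$ is obtained by exchanging $1\leftrightarrow2$ and $\zeta\leftrightarrow1-\zeta$. By (\ref{Phi}) and Lemma \ref{pairs}(i), it suffices to check that $F'''\ge0$ and $K_i''>0$. We have
\begin{align*}
F'''&=2n(2n-1)(2n-2)au^{2n-3}+n(n-1)bu^{n-3}\big[(2-n)g+3\kappa u\big]+6\kappa\ge0,\\
\tfrac1n u^{2-n}K_i''&=2(2n-1)f_iu^n+2\kappa u-(n-1)g\ \ge\ 2(nf_2+\kappa)-(n-1).
\end{align*}
By (\ref{Y}), $Y'(u_2)>0$ implies $1/u_2>1-1/n$. Using $ny_2\le u_2^n$, we obtain
\[
nf_2+\kappa\ge nu_2^{-n}>n(1-1/n)^n\ge(n-1)/2 .
\]
For $n>1$ the last step is Bernoulli's inequality $(1+\frac1{n-1})^{n-1}\le2$.

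\textbf{Case 2}: $2/3\le n<1$. We first rewrite $\Phi$ so that the rescaling argument of Opial (1961) applies. Put $W=u^n$, $x=W-W_1$, $j=\frac32-\frac1n\in[0,\frac12)$ and
\[
\xi=\int_{u_1}^u\frac{du}{\sqrt{Wx}}=\frac1n\int_0^x\frac{W^{-j}}{\sqrt x}\,dx,\qquad
\psi=x^{3/2}W^{-j},\qquad \rho=f_1+\kappa\,\frac{u-u_1}{x}.
\]
Then $F=Wx\rho\,(b-v)$. Regarding all quantities as functions of $\xi$ and setting $G=\rho v_\xi/\xi$, we get
\begin{equation}\label{opial}
\Phi=2\int_0^1\left[\int_\zeta^1\frac{\rho(\zeta\xi_2)}{\rho(\eta\xi_2)}\,G(\eta\xi_2)\,\eta\,d\eta\right]^{-1/2}d\zeta .
\end{equation}
Lemma \ref{pairs}(i) shows that $G>0$.

Direct differentiation gives $d^2(F_c/W)/dx^2=-n^{-2}W^{-2j}\sigma_c(u)$, where
\begin{align*}
\sigma_c(w)&=\frac{2n^2(1+\kappa)}{w^2}+\frac{(2+3\kappa)(1-n)(2n-1)}{w}+2(1+3\kappa)(1-n)(2-n)-\kappa\beta_c(w),\\
\beta_c(w)&=(3-n)(3-2n)w+c(1-n)w^{n-1}.
\end{align*}
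Fix $u\in(u_1,u_2]$ and take $c=v(u)$. Then $F_c/W$ vanishes at $u_1$ and at $u$, and its $x$-derivative at $u$ is $-x\rho v_x$. Multiplying its second derivative by $x$ and integrating gives $\psi\rho v_\xi=\int_0^\xi\psi\sigma_c\,d\xi$. Hence
\[
G=\Theta\,\Gamma,\qquad \Theta=\int_0^1\frac{\psi(\eta\xi)}{\psi(\xi)}\,d\eta,\qquad \Gamma=\langle\sigma_{v(u)}\rangle>0.
\]
Here $\langle\cdot\rangle$ is the mean over $w\in[u_1,u]$ with density proportional to $\psi\,d\xi/dw=(1-(u_1/w)^n)w^{1-n}$.

We need one bound on $c=v(u)$. Since $g\le g_1$ and $n\ge1/2$,
\[
Y-Y_1\le g(y^2-y_1^2)u^{-2n}\le2gu^{1-2n}(u-u_1),\qquad
f_1-f\ge gu^{1-2n}(u_1^{n-1}-u^{n-1}).
\]
Therefore
\begin{equation}\label{cbound}
c\,(u_1^{n-1}-u^{n-1})\le2(u-u_1),\qquad c(1-n)u_1^{n-1}\le2u .
\end{equation}
The second inequality follows from the first and from $1-(u_1/u)^{1-n}\ge(1-n)(1-u_1/u)$.

It remains to show that, under each motion and for fixed $\zeta\le\eta$ in (\ref{opial}), the factor $\Theta$ and the quotient of the $\rho$'s do not increase, while $\Gamma$ strictly decreases.

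\emph{Motion (M1).} Put $Z=\psi/\psi_\xi$ and $\chi=x/W$. Then
\[
Z=\frac{x^{1/2}W^{-j}}{n(\frac32-j\chi)},\qquad
\frac{dZ}{d\xi}=\frac13-\frac{j(3-2j)}{3}\left(\frac{\chi}{\frac32-j\chi}\right)^2 .
\]
Since $j\ge0$, $Z$ is concave in $\xi$, and $Z(0)=0$. So $\xi\psi_\xi/\psi=\xi/Z$ is nondecreasing, and $\Theta$ is nonincreasing.

Next,
\[
\rho=f_1+\frac\kappa n\int_0^1(W_1+\eta x)^{1/n-1}d\eta,\qquad
\frac{d\log x}{d\log\xi}=\int_0^1\Big(\frac{W_1+x}{W_1+\eta x}\Big)^j\frac{d\eta}{\sqrt\eta}.
\]
Sums of log-convex functions are log-convex, so $\log\rho$ is convex and nondecreasing in $\log x$. The second formula shows that $\log x$ is convex in $\log\xi$. Thus $\log\rho$ is convex in $\log\xi$, and $\rho(\zeta\xi_2)/\rho(\eta\xi_2)$ is nonincreasing in $\xi_2$.

Finally, $(3-n)(3-2n)>2$, so (\ref{cbound}) gives $\beta_c(u_1)\le\beta_c(u)$. By convexity $\beta_c(w)\le\beta_c(u)$ on $[u_1,u]$, and therefore $\sigma_c(w)>\sigma_c(u)$ for $u_1\le w<u$. The derivative $d\Gamma/du$ is a positive multiple of $\sigma_c(u)-\Gamma<0$, plus the term $v'(u)\langle\partial_c\sigma_c\rangle\le0$. It is therefore negative.

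\emph{Motion (M2).} A point with given $\xi/\xi_2$ keeps its value of $u/u_1$. The factor $\Theta$ and the distribution of $w/u_1$ in $\langle\cdot\rangle$ are unchanged. In
\[
\frac{\rho}{f_1}=1+\frac{\kappa u_1}{g_1}\cdot\frac{u/u_1-1}{(u/u_1)^n-1},
\]
the first factor of the product is nondecreasing in $\mu$ and the second is increasing in $u/u_1$. Hence the quotient of the $\rho$'s is nonincreasing in $\mu$.

By Lemma \ref{pairs}(i), $c$ increases with $\mu$. The density of the mean is increasing, so $\langle w\rangle\ge u/2$. With (\ref{cbound}) we obtain
\[
\mu\frac{d\Gamma}{d\mu}<-\kappa\langle w\beta_c'(w)\rangle
\le-\kappa\big[2\langle w\rangle-c(1-n)^2u_1^{n-1}\big]\le-\kappa(2n-1)u\le0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{table}
Let $\alpha^2\le2$ and $\kappa>0$. The map which assigns $(e,\Phi)$ to a bound geodesic is a bijection onto $(0,1)\times(2\pi,\infty)$. At fixed $e$, the angle $\Phi$ increases strictly as the periapsis moves inwards. In particular, every rational number $\Phi/2\pi>1$ belongs to exactly one closed geodesic of each eccentricity.
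\end{theorem}

\begin{proof}
The pairs with given $e$ form a curve parametrized by $u_2\in(1,u_+)$. The function $-d\log R/d\log u=u/y-n/2$ is positive and decreasing. Hence both $u_1$ and $u_2/u_1$ increase along this curve, and a small step along it is a motion (M2) followed by a motion (M1). By Lemma \ref{mono}, $\Phi$ increases strictly on each maximal interval of bound pairs. It cannot diverge at the left end of such an interval, so by Lemma \ref{pairs}(iii) that end is $u_2=1$. By Lemma \ref{pairs}(ii) and (iii), there is exactly one such interval, and on it $\Phi$ runs from $2\pi$ to $\infty$.
\end{proof}

\subsection{Bound geodesics for $\alpha^2>2$}

\begin{theorem}\label{sharp}
(a) For every $\alpha$, the bound in Theorem \ref{lower} is the infimum of $\Phi$ over the bound geodesics of non-extremal black holes. If $\alpha^2>3$, every black hole with sufficiently small $\kappa$ has bound geodesics with $\Phi<2\pi$.

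(b) If $\alpha^2>2$, every black hole with sufficiently small $\kappa>0$ has two distinct closed geodesics with the same $e$ and the same $\Phi$.
\end{theorem}

\begin{proof}
For $\alpha^2\le3$, part (a) follows from Lemma \ref{pairs}(ii). Let now $n<2/3$, and consider the limiting case $\kappa=0$, $u_1=1$. Then $v=y^2/(u^n(u^n-1))$ and $d\xi=du/\sqrt{u^n(u^n-1)}$. With $s=\sqrt v$,
\[
\frac{d\xi}{ds}=2\left(2-\frac{ny}{u}-\frac{nyu^{n-1}}{u^n-1}\right)^{-1}=\frac1{1-n}+\varepsilon(s).
\]
The expression in parentheses exceeds $1-n$, by concavity of $u^n$. Hence $v'>0$, so for every $u_2>1$ the zeros $1,u_2$ of $F$ are simple and $F>0$ between them. The function $\varepsilon$ is bounded and is $O(s^{-n/(1-n)})$ at infinity. Therefore
\begin{equation}\label{limit}
\Phi=\frac{\pi}{1-n}+2\int_0^{s_2}\frac{\varepsilon(s)\,ds}{\sqrt{s_2^2-s^2}}
\ \longrightarrow\ \frac{\pi}{1-n}\qquad(u_2\to\infty).
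\end{equation}
For $u_2$ in a compact interval, these orbits deform to bound geodesics with $u_1>1$ close to $1$ and $\kappa$ small, and $\Phi$ varies continuously. This proves (a).

We claim that in (\ref{limit}) the angle $\Phi$ exceeds its limit for some $u_2$. For $n<1/2$ this holds because $\Phi\to2\pi$ as $u_2\to1$. For $n=1/2$ it follows from the inequality $F''>-2$ in the proof of Theorem \ref{lower}. For $1/2<n<2/3$ we use the identity
\[
(1-n)\xi=u^{1-n}\sqrt{1-u^{-n}}+\Big(1-\frac{3n}2\Big)\int_0^\xi u^{-n}d\xi ,
\]
which is checked by differentiation. Its first term on the right is $s+O(u^{1-2n})$, and the integral converges at infinity. Hence
\[
\int_0^\infty\varepsilon\,ds=\lim_{u\to\infty}\Big(\xi-\frac{s}{1-n}\Big)=\frac{2-3n}{2(1-n)}\int_0^\infty u^{-n}d\xi>0 .
\]
Multiply the integral in (\ref{limit}) by $s_2$. The part over $s\le s_2/2$ tends to $\int_0^\infty\varepsilon\,ds$ by dominated convergence, and the rest is $O(s_2^{1-n/(1-n)})\to0$. The claim follows.

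So there are $u_2'<u_2''$ with $\Phi(u_2')>\Phi(u_2'')$. For small $\kappa>0$ and $e$ close to $1$, the pairs with eccentricity $e$ and $u_2\in[u_2',u_2'']$ have $u_1$ close to $1$. They are bound, and the inequality persists. Further inwards along the same curve, $\Phi\to\infty$ by Lemma \ref{pairs}(iii). A whole interval of values of $\Phi$ is thus taken at least twice, and it contains rational multiples of $2\pi$.
\end{proof}

The value $\alpha^2=2$ has a Newtonian interpretation. For $\kappa=0$ and $u\gg1$, equation (\ref{F}) in the variable $u^{1-n}$ becomes the orbit equation of the central potential $r^{k}$, with $k=n/(1-n)$ and a rescaled angle. At $\alpha^2=2$ this is the harmonic oscillator. Monotonicity for pure power laws has been studied by Andrews (2003), Castelli (2015) and Rojas (2017). Their results are not used in our proofs.

\section{Conclusions}

We have extended the classification of timelike geodesics of the GMGHS black hole to every dilaton coupling and to particles of any electric charge. Although the radial equation is in general not algebraic, the argument principle limits it to four turning points and one interval of bound motion.

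The classification changes at three couplings. For $\alpha^2\le1$ all bound orbits have $0<E<1$. For $\alpha^2>1$, a particle with $E>1$ can be confined precisely when $r_+/r_--1$ is below the positive root of (\ref{cubic}), and a bound particle can have negative energy precisely when $r_+/r_-<(3\alpha^2-1)/(\alpha^2+1)$. Eccentricity and periapsis advance label the bound geodesics of all non-extremal black holes uniquely if and only if $\alpha^2\le2$. All bound geodesics of all the black holes precess forwards if and only if $\alpha^2\le3$.

\end{document}
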